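# Global existence and boundary-driven blow-up for the biharmonic Schrödinger equation in a quarter plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cubic biharmonic Schrödinger equation on the half-line with prescribed Dirichlet and Neumann data. The defocusing problem is globally well-posed for arbitrarily large $L^2$ initial data and boundary data in the natural trace spaces $H^{3/8}\times H^{1/8}$. The focusing problem, although mass-subcritical, is not. For every $0\le s<1/2$ there are arbitrarily small data at the $H^s$ level whose solution acquires infinite mass in finite time.

## 1. Introduction

Let $F(u)=|u|^2u$ and consider
$$
iu_t=u_{xxxx}+\mu F(u)\quad(x>0),\qquad u(0,x)=u_0(x),\quad u(t,0)=f(t),\quad u_x(t,0)=g(t).\tag{1.1}
$$
The equation is defocusing for $\mu=1$ and focusing for $\mu=-1$. The trace regularity of free solutions [11] dictates the data space
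$$
\mathcal X^s_T=H^s(\mathbb R_+)\times H^{\frac{2s+3}8}(0,T)\times H^{\frac{2s+1}8}(0,T).
$$
Data are *compatible* if $u_0(0)=f(0)$ when $s>1/2$, and $u_0'(0)=g(0)$ when $s>3/2$.

### Previous results

Capistrano-Filho, Cavalcante and Gallego [5] proved local well-posedness for $0\le s<1/2$. Özsarı and Yolcu [14] treated $0\le s<9/2$, apart from exceptional half-integers. The local theory was extended to $s>-1/2$ by Compaan and Tzirakis [6] and by Himonas and Yan [9], and to $s=-1/2$ by Xie and Li [17].

Much less is known globally. The mass identity
$$
\tfrac{d}{dt}\|u\|_2^2=2\operatorname{Im}\big(u_{xx}(t,0)\bar g-u_{xxx}(t,0)\bar f\big)
$$
contains two unknown traces. Özsarı and Yolcu [14] proved global existence for the defocusing equation when $(u_0,f,g)\in H^2\times H^1\times H^1$, and Başakoğlu [1] extended this to smoother data. I know of no large-data global result for (1.1) below $H^2$, and of no blow-up result. The global theory of Bona, Sun and Zhang [2] for the second-order equation likewise requires finite energy and extra boundary regularity. Blow-up on the half-line is known for second-order equations with a nonlinear source in the boundary condition [10].

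### New results

A *solution* on an interval $I$ starting at $0$ is a function $u\in C(I;L^2)\cap L^4_{\rm loc}(I;L^4)$ with $u(0)=u_0$ such that
$$
i\tfrac d{dt}\langle u,\psi\rangle=\langle u,\psi''''\rangle+f\,\overline{\psi'''(0)}-g\,\overline{\psi''(0)}+\mu\langle F(u),\psi\rangle
\qquad(\psi\in H^4\cap H^2_0).
$$
This class contains the local solutions of [5, 14], as one sees by mollifying in time and integrating by parts. Solutions are unique by Lemma 2.3.

**Theorem 1.** *Let $\mu=1$, $0\le s\le4$, $s\ne\frac12,\frac32$, and $T<\infty$. For all compatible data in $\mathcal X^s_T$, problem (1.1) has a unique solution on $[0,T]$. It belongs to $C([0,T];H^s)$, and the data-to-solution map is Lipschitz on bounded sets.*

**Theorem 2.** *There is a real, nonzero, exponentially decaying function $Q$ on $[0,\infty)$ with*
$$
Q''''+Q=Q^3,\qquad Q(0)=Q'(0)=0.\tag{1.2}
$$
*Let $\mu=-1$, $0\le s<1/2$ and $\nu>1/(1-2s)$. There are data of arbitrarily small $\mathcal X^s_\infty$ norm and a time $T<\infty$ such that:*

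1. *$f,g$ are continuous on $[0,\infty)$, smooth on $[0,T)$, and zero for $t\ge T$;*
2. *the solution belongs to $C([0,T);H^s)$ and satisfies*
$$
\big\|u(t)-e^{i\tau(t)}\lambda(t)^2Q(\lambda(t)\,\cdot)\big\|_{L^2\cap L^\infty}\to0\qquad(t\uparrow T),
$$
*where $\lambda(t)=c(T-t)^{-\nu}$ for some $c>0$, and $\tau'=\lambda^4$.*

*In particular $\|u(t)\|_2\sim(T-t)^{-3\nu/2}$.*

Thus, throughout the range $0\le s<1/2$ of [5], problem (1.1) is globally well-posed if and only if it is defocusing. Theorem 1 also removes the extra boundary regularity required in [14] at $s=2$. When $f=g=0$, mass conservation makes every solution global, so the blow-up in Theorem 2 is caused by the boundary data. The focusing problem for $s\ge1/2$ is not settled here.

### Method

For Theorem 1 we use a high–low splitting in the spirit of Calderón [4] and Bourgain [3]. We propagate the mass and the energy of the low part together. The boundary fluxes are controlled by a Morawetz inequality that holds uniformly over many scales.

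For Theorem 2 we slowly concentrate the standing wave $e^{it}Q$. Since $Q$ satisfies the homogeneous boundary conditions but $Q'''(0)\ne0$, a small resonant signal produces a large mass flux. The scheme of an approximate solution with a prescribed rate, followed by a correction, is familiar from [12]. Our correction needs no spectral information about $Q$. It uses a sideways Cauchy problem in a Gevrey class, a device from control theory [13].

## 2. Linear estimates and local theory

### 2.1. The clamped operator

Let $A=\partial_x^4$ on $L^2(\mathbb R_+)$ with domain $H^4\cap H_0^2$, so that $\|A^{1/2}\psi\|_2=\|\psi''\|_2$. For $s$ as in Theorem 1, $D(A^{s/4})$ consists of the $\psi\in H^s$ for which $(\psi,0,0)$ is compatible [7].

Put $\mathbf e(y)=\sin y-\cos y+e^{-y}$. The transform with kernel $\pi^{-1/2}\mathbf e(\xi x)$ is a unitary involution of $L^2(\mathbb R_+)$ [15, Ch. VIII], and it turns $A$ into multiplication by $\xi^4$. Let $P_{\le N}$, $P_{>N}$ and $P_L$ be the spectral projections onto $\xi\le N$, $\xi>N$ and $L/2<\xi\le L$. Set
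$$
\mathcal DG(t)=-i\int_0^te^{-i(t-t')A}G(t')\,dt'.
$$

**Lemma 2.1.** *The kernel $k_t$ of $e^{-itA}$ is smooth for $t\neq0$, obeys $k_t(x,x')=\rho k_{\rho^4t}(\rho x,\rho x')$ for $\rho>0$, and satisfies*
$$
|k_t(x,x')|\lesssim|t|^{-1/4}\min\{1,(x+x')^4/|t|\}.
$$

*Proof.* We have $k_t=\pi^{-1}\int_0^\infty e^{-it\xi^4}\mathbf e(\xi x)\mathbf e(\xi x')\,d\xi$. Scale to $t=\pm1$. Expanding the product and applying van der Corput's fourth-derivative test gives a uniform bound. Rotating the contour to $e^{\mp i\pi/8}\mathbb R_+$ shows that $k_{\pm1}$ is entire. It is $O(x^2x'^2)$ on bounded sets because $\mathbf e(0)=\mathbf e'(0)=0$. ∎

### 2.2. Waves

A *wave* with *density* $\phi\in L^2(\mathbb R_+;\mathbb C^5)$ is a function
$$
z(t,x)=\sum_{\gamma\in\{\pm i,\,1,\,e^{\pm i\pi/4}\}}\int_0^\infty e^{-\gamma\xi x-i\gamma^4\xi^4t}\phi_\gamma(\xi)\,d\xi .\tag{2.1}
$$
It solves $iz_t=z_{xxxx}$ for $x>0$. In particular, $e^{-itA}\psi$ is a wave. Mixed norms are written with time first.

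**Lemma 2.2.** *Let $z,z'$ be waves with densities $\phi,\phi'$ of norm at most one.*

*(a) $\|z\|_{L^\infty L^2}+\|z\|_{L^8L^\infty}\lesssim1$.*

*(b) If $\phi$ is supported in $\xi\ge L/2$, then*
$$
\|z\|_{L^4L^\infty}\lesssim L^{-1/2},\quad\|z\|_{L^6L^6}\lesssim L^{-1/3},\quad\|z\|_{L^8L^4}\lesssim L^{-1/4},\quad\sup_x\|z\|_{L^2_t}\lesssim L^{-3/2}.
$$

*(c) If $\phi$ is supported in $\xi\le L$, then $|z|\lesssim L^{1/2}$.*

*(d) If $\phi$ is supported in $\xi\ge L/2$ and $\phi'$ in $\xi\le L/4$, then $\|zz'\|_{L^2L^2}\lesssim L^{-3/2}$.*

*Proof.* We treat each $\gamma$ separately. For $\gamma=\pm i$, the mixed-norm bounds are the Strichartz estimates on the line [11]. If $\operatorname{Re}\gamma>0$, then
$$
z(t,x)=\int_{\mathbb R}\frac{\gamma}{\pi(\gamma^2+y^2)}\,U(t,xy)\,dy,\qquad U(t,x)=\int_0^\infty e^{i\xi x\mp i\xi^4t}\phi_\gamma\,d\xi,
$$
and the same bounds follow by Minkowski's inequality. The last bound in (b) is Plancherel's theorem in $t$, and (c) is Cauchy–Schwarz.

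Consider (d). If both roots are imaginary, use Plancherel and the injective change of variables $(\xi,\xi')\mapsto(\xi\pm\xi',\xi^4+\xi'^4)$, whose Jacobian is $\gtrsim L^3$. If $\operatorname{Re}\gamma>0$, combine $\|z(\cdot,x)\|_{L^2_t}\lesssim L^{-3/2}e^{-cLx}$ with (c). If $\operatorname{Re}\gamma'>0$, then $\|\sup_t|z'|\|_{L^2_x}\lesssim1$ because the Laplace transform is bounded on $L^2$. Combine this with the last bound in (b). ∎

By Minkowski's inequality, $\mathcal DG$ obeys (a), and $\mathcal DP_{>L}G$ obeys (b), with a factor $\|G\|_{L^1L^2}$.

As in [2, 14], the linear problem can be solved explicitly. Extend $f,g$ to $\mathbb R$. At the time frequency $e^{-i\xi^4t}$, match the two boundary values using $\gamma=1,-i$. At $e^{i\xi^4t}$, use $\gamma=e^{\pm i\pi/4}$. This gives a wave $z_b$ whose densities are fixed linear combinations of $\xi^3\hat f(\mp\xi^4)$ and $\xi^2\hat g(\mp\xi^4)$. Then
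$$
z=z_b+e^{-itA}(u_0-z_b(0))
$$
is a wave with the prescribed data. For compatible data its density satisfies
$$
\|\langle\xi\rangle^s\phi\|_2\lesssim_T\|(u_0,f,g)\|_{\mathcal X^s_T}.
$$
By (a) and interpolation, $z\in C_tH^s$. Problem (1.1) is equivalent to
$$
u=z+\mu\mathcal DF(u).\tag{2.2}
$$

**Lemma 2.3.** *(a) Solutions of (2.2) are unique. If $\|\phi\|_2+\|u(t_0)\|_2\le M$, the solution continues to $J=[t_0,t_0+cM^{-8/3}]$, with Lipschitz dependence on $(\phi,u(t_0))$ and*
$$
\|u\|_{L^\infty_JL^2\cap L^8_JL^\infty}+\|F(u)\|_{L^1_JL^2}\lesssim M.
$$

*(b) Suppose $\langle\xi\rangle^s\phi\in L^2$, where $0<s\le4$. On each compact interval of existence, $u\in C_tH^s$ with Lipschitz dependence. The bounds depend only on the interval, $\|\langle\xi\rangle^s\phi\|_2$ and $\sup_t\|u\|_2$. If $s=4$, then $u-z\in C^1_tL^2\cap C_tD(A)$.*

*Proof.* (a) Use the contraction principle and $\|F(u)\|_{L^1L^2}\le|J|^{3/4}\|u\|^3_{L^{12}L^6}$. Lemma 2.1 and interpolation give $\|\mathcal DG\|_{L^4L^4}\lesssim|J|^{3/8}\|G\|_{L^{4/3}L^{4/3}}$. This proves uniqueness in $L^4L^4$.

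(b) Put $\tilde u=u-z$ and
$$
\delta(h)=\sup_t\|z(t+h)-z(t)\|_2+\sup_t\int_t^{t+h}\|F(u)\|_2\,dt'.
$$
We have
$$
\tilde u(t+h)-\tilde u(t)=e^{-itA}\tilde u(h)+\mu\mathcal D[F(u(\cdot+h))-F(u)](t).
$$
Since $u\in L^2L^\infty$, Gronwall's inequality bounds the $L^2$ norm of this difference by $C\delta(h)$. Hence $\|(e^{-ihA}-1)\tilde u(t)\|_2\lesssim\delta(h)$; near the right endpoint use a backward difference. It follows that
$$
\sup_t\|P_L\tilde u\|_2\lesssim\delta(L^{-4})\lesssim\|\min(1,\xi^4/L^4)\phi\|_2+L^{-3}.
$$
Square summation proves the claim for $s<3$. For larger $s$ we now know that $u$ is bounded, so $L^{-3}$ improves to $L^{-4}$. This covers $s<4$. If $s=4$, then $\delta(h)\lesssim h$, so $F(u)$ is Lipschitz in $t$ with values in $L^2$, and standard semigroup theory applies. The same argument for the difference of two solutions gives Lipschitz dependence. ∎

## 3. Proof of Theorem 1

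By Lemma 2.3, it suffices to bound $\|u(t)\|_2$ for $t\le T$ in terms of $T$ and $\|\phi\|_2$, assuming that $\phi$ has compact support. The general case then follows by approximation. Implicit constants in this section depend only on $T$ and $\|\phi\|_2$.

### 3.1. The splitting

Let $M$ be a large power of $2^{60}$, and define the dyadic numbers
$$
\kappa=M^{2/5},\qquad\lambda=M^{2/3},\qquad K=M^{7/6},\qquad N=M^{29/20}.
$$
Split $z=z^-+z^+$ by restricting the density to $\xi\le N$ and $\xi>N$. By Lemma 2.2(b), the equation
$$
w=z^++\mathcal DP_{>N}F(w)
$$
is solvable by contraction in $L^6([0,T]\times\mathbb R_+)$, and
$$
\|w\|_{L^6L^6}\lesssim N^{-1/3},\qquad\|F(w)\|_{L^2L^2}\lesssim N^{-1},\qquad\|w\|_{L^\infty L^2\cap L^8L^\infty}\lesssim1.\tag{3.1}
$$
The proof of Lemma 2.3(b) applies to $w$ too. Thus $v=u-w$ lies in $C^1_tL^2\cap C_tH^4$, has the initial and boundary values of $z^-$, and solves
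$$
iv_t=v_{xxxx}+F(v)+R,\qquad R=F(v+w)-F(v)-F(w)+r,\qquad r=P_{\le N}F(w).\tag{3.2}
$$

Suppose that on an interval of existence $[0,T']\subset[0,T]$ we have
$$
\|v(t)\|_2\le M,\qquad\|v_{xx}(t)\|_2\le MK^2=M^{10/3}.\tag{3.3}
$$
At $t=0$ these two norms are $O(1)$ and $O(N^2)$. We will improve both bounds in (3.3) by a negative power of $M$. A continuity argument then proves the theorem.

### 3.2. Estimates on short intervals

We use the spaces $U^p$ and $V^2$ of Hilbert-valued functions on $J=[t_0,t_1]$. The atoms of $U^p$ are step functions whose values satisfy $\sum\|\phi_k\|^p=1$. The space $V^2$ consists of right-continuous functions, normed by the supremum plus the $2$-variation. We need the following facts [8, §2].

- $\|\phi\|_{U^2}\lesssim\|\phi(t_0)\|+\|\phi_t\|_{L^1}$.
- For $G\in L^1$, $\|\int_{t_0}^tG\|_{U^2}\lesssim\sup_{\|\psi\|_{V^2}\le1}|\int_J\langle G,\psi\rangle|$.
- $V^2\subset U^4$. A linear map with bounds $C_2\le C_4$ on $U^2$ and $U^4$ has norm $\lesssim C_2(1+\log(C_4/C_2))$ on $V^2$.

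We now allow the density in (2.1) to depend on $t$, and write $\|a\|_J$ for the $U^2(J)$ norm of the density of $a$. Duhamel integrals are waves in this sense. For dyadic $L>\lambda$, *frequency $L$* means that the density is supported in $(L/2,L]$. *Frequency $\lambda$* means that it is supported in $(0,\lambda]$. At frequency $L$, differentiation in $x$ costs a factor $L$. If $L>\lambda$, antidifferentiation gains a factor $L^{-1}$.

Decompose $v=\sum_{L\ge\lambda}v_L$ and $w=\sum_{H>N}w_H$. By (3.1), the numbers $\omega_H=\|w_H\|_{[0,T]}$ satisfy $\sum\omega_H^2\lesssim1$.

Divide $[0,T']$ into $O(\lambda^4)$ intervals $J$ of length at most $c\lambda^{-4}$. Lemma 2.3(a) gives
$$
\sum_L\|v_L\|_J^2\lesssim M^2,\qquad\|v\|_{L^6([0,T']\times\mathbb R_+)}^6\lesssim\lambda^2M^6=M^{22/3}.\tag{3.4}
$$
Let $a,a'$ have frequencies $L,L'$ and unit norm on $J$. Applying Lemma 2.2 to atoms, with Hölder's inequality in time, gives on $J$
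$$
\begin{gathered}
\|a\|_{L^4L^4}\lesssim\lambda^{-1/2}L^{-1/4},\qquad\sup_x\|a\|_{L^2_t}\lesssim L^{-3/2},\qquad|a|\lesssim L^{1/2},\\
\|aa'\|_{L^2L^2}\lesssim L^{-3/2}\quad\text{if }L'\le L/4.
\end{gathered}\tag{3.5}
$$
The first and third bounds also hold for $U^4$ densities. Complex conjugates play no role in the multilinear estimates, and we omit them.

**Lemma 3.1.** *On each $J$,*
$$
\|v_L\|_J\lesssim\alpha_L:=M^{10/3}(K+L)^{-2}\sim M\min(1,K/L)^2.
$$

*Proof.* Let $\mathcal D_J$ be the Duhamel operator starting at $t_0$. Then
$$
v=z^-+e^{-i(t-t_0)A}(v-z^-)(t_0)+\mathcal D_Jr+\mathcal D_J[F(u)-F(w)].
$$
The first three terms satisfy the bound, by (3.1), (3.3) and $\alpha_N\gtrsim1$. By (3.4) we may assume $L>\lambda$.

Let $a_1,a_2,a_3$ be unit waves of frequencies $L_1\ge L_2\ge L_3$. Let $\psi$ be a wave of frequency $L$ with unit $V^2$ density. By (3.5) and the interpolation property,
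$$
\|a_1a_3\|_{L^2L^2}\lesssim\lambda^{-1}L_1^{-3/2}L_3,\qquad\|\psi a_2\|_{L^2L^2}\lesssim\lambda^{-1}L^{-1}L_2^{1/2},\qquad\|\psi(\cdot,0)\|_{L^2_t}\lesssim\lambda^{-1/2}L^{-1}.
$$
Here we used $\log(2L/\lambda)\lesssim(L/\lambda)^{1/2}$.

If $L>L_1$, integrate $\int\psi a_1a_2a_3\,dx$ by parts once, antidifferentiating $\psi$. The interior terms gain $L_1/L$. The boundary term contributes $O(\lambda^{-1/2}L^{-2}L_1^{-3/2}(L_2L_3)^{1/2})$, which is no larger than the bound for the interior terms. By duality, for $1\le p\le2$,
$$
\begin{aligned}
\|P_L\mathcal D_J(a_1a_2a_3)\|_J&\lesssim\lambda^{-2}\min(1,L_1/L)\,L^{-1}L_1^{-3/2}L_2^{1/2}L_3\\
&\le\lambda^{-2}L^{-p}(L_2/L_1)^{1/2}(L_3/L_1)^{2-p}L_3^{p-1}.
\end{aligned}
$$
Every monomial in $F(u)-F(w)$ contains a factor $v$. Summing with (3.4) and $M^2=\lambda^3$, we obtain
$$
L^p\|P_L\mathcal D_J[F(u)-F(w)]\|_J\lesssim
\begin{cases}\lambda M,&p=1,\\ \lambda\sum_{L'}L'^{\,p-1}\|v_{L'}\|_J,&1<p\le2.\end{cases}
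$$
Since $\lambda\le K$, taking $p=1,\frac32,2$ in turn gives $\|v_L\|_J\lesssim M\min(1,K/L)^p$. ∎

### 3.3. The interaction estimate

**Lemma 3.2.** *Let $t\le T'$. Let either $j\in\{0,1\}$ and $\|\chi\|_\infty+\|\chi'\|_1\le2$, or $j=4$ and $\chi=1$. Then*
$$
\Big|\int_0^t\!\!\int_0^\infty\chi(x)\,R\,\partial_x^j\bar v\,dx\,dt'\Big|\lesssim K^jM^{2-1/60}.
$$

*Proof.* For $j\le1$, the term $r$ contributes $O(K^jM/N)$. For $j=4$, integrate by parts twice, using $r\in H_0^2$, to get $O(NM^{10/3})$. Both bounds are acceptable.

The remaining terms have the form $vvvw$ or $vvww$. Expand them dyadically, and normalize $v_L$ by $\alpha_L$ and $w_H$ by $\omega_H$. The product of two normalized factors of frequencies $L\ge L'$ has $L^2([0,t]\times\mathbb R_+)$ norm $\lesssim b$, where $b$ is as follows.

| factors | $L'\le L/4$ | $L'\ge L/2$ |
|---|---|---|
| $v,v$ | $M^{4/3}L^{-3/2}$ | $M^{2/3}L^{-1/2}$ |
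| $v,w$ | $M^{4/3}L^{-3/2}$ | $M^{1/3}L^{-1/2}$ |
| $w,w$ | $L^{-3/2}$ | $L^{-1/2}$ |

This follows by summing (3.5) over $J$, except that the $L^4L^4$ norm of a $w$ factor and the last row come directly from Lemma 2.2 on $[0,T]$. In each row the first entry is at most a constant times the second. Hence the same product has $L^2_t$ norm $\lesssim L'^{1/2}b$ at each fixed $x$.

Let $G$ be the ratio of the second largest to the largest of the four frequencies. For any division of the four factors into two pairs, with constants $b$ and $b'$, the normalized integral is
$$
O(G\,b\,b').\tag{3.6}
$$
If $G=1$, this is Cauchy–Schwarz. Otherwise, antidifferentiate the factor of highest frequency and integrate by parts. The fixed-$x$ bound handles the boundary term and the term containing $\chi'$.

Let $L_0$ be the largest frequency of a $v$ factor. The derivatives cost at most $K^{j-4}(K+L_0)^4$. So it suffices to sum (3.6), multiplied by the amplitudes and by $(K+L_0)^4$, and to obtain
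$$
O(K^4M^{2-1/60})=O(M^{6.65}).
$$
We will use $\sum\alpha_L\lesssim M\log M$ and $\omega_H\lesssim1$.

*Case 1: $v_{L_0}v_{L_1}v_{L_2}w_H$ with $L_0\ge L_1\ge L_2$ and $L_2\le L_0/4$.* Pair $(L_0,L_2)$ and $(L_1,H)$. With $Y=\max(L_1,H)$ we have $G\le\min(1,L_0/H,Y/L_0)$, so
$$
\sum_{L_0}G\,(K+L_0)^2L_0^{-3/2}\lesssim K^2\lambda^{-1/2}H^{-1}+Y^{1/2}\lesssim Y^{1/2}.
$$
The total is therefore at most a constant times
$$
M^{17/3}\log M\sum_{L_1,H}Y^{1/2}b(L_1,H)\alpha_{L_1}
\lesssim M^{17/3}(\log M)^2\Big(\frac{M^{7/3}}N+\frac{M^{11/3}}{N^2}\Big)\lesssim M^{6.55}(\log M)^2.
$$

*Case 2: the same terms with $L_2\ge L_0/2$.* With the same pairing, the summand is
$$
\lesssim M^{32/3}(K+L_0)^{-2}L_0^{-1/2}\,G\,b(L_1,H).
$$
If $H\ge4L_0$, then $Gb\lesssim M^{4/3}L_0H^{-5/2}$, and the sum is $\lesssim M^{12}K^{-3/2}N^{-5/2}=M^{6.625}$. If $H<4L_0$, then $b\lesssim M^{1/3}L_0^{-1/2}$, and the sum is
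$$
\lesssim M^{11}\sum_{N<H<4L_0}L_0^{-3}\lesssim M^{11}N^{-3}=M^{6.65}.
$$

*Case 3: $v_{L_0}v_{L_1}w_Hw_{H'}$ with $L_0\ge L_1$ and $H\ge H'$.* Pair $(L_0,L_1)$ and $(H,H')$. Again $G\le\min(1,Y/L_0)$. First sum the contribution of the $v$ pair, including the weight and $G$. The terms with $L_1\ge L_0/2$ give $M^{22/3}\sum L_0^{-1/2}\lesssim M^7$. The others give
$$
M^{14/3}\sum_{L_1}\alpha_{L_1}\big(K^2\lambda^{-3/2}+Y^{1/2}\big)\lesssim(M^7+M^{17/3}H^{1/2})\log M.
$$
Both are $\lesssim M^7(H/N)^{1/2}\log M$. Since $\sum_{H\ge H'}H^{1/2}b(H,H')\omega_H\omega_{H'}\lesssim1$, the total is $\lesssim M^{6.275}\log M$. ∎

### 3.4. Lifting the boundary values

Write $z^-=\sum_{\kappa\le L\le N}z^L$ dyadically, where $z^\kappa$ contains all $\xi\le\kappa$. Fix $\eta\in C_c^\infty([0,1))$ equal to one near zero, and put
$$
\zeta_L=\eta(Lx)\big(z^L(t,0)+x\,z^L_x(t,0)\big),\qquad\zeta=\sum_L\zeta_L,\qquad\varphi=v-\zeta.
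$$
Then $\varphi\in C^1_tL^2\cap C_tD(A)$ and
$$
i\varphi_t=\varphi_{xxxx}+F(v)+R+S,\qquad S=\zeta_{xxxx}-i\zeta_t.\tag{3.7}
$$
By Lemma 2.2, for $k\le2$ and $j\le4$,
$$
|\partial_t^k\partial_x^j\zeta_L|\le L^{4k+j}h_L(t)\mathbf 1_{x<1/L}.
$$
Here $\|h_L\|_{L^p(0,T)}\lesssim L^{1/2-4/p}$ for $L>\kappa$ and $2\le p\le\infty$, while $\|h_\kappa\|_{L^4(0,T)}\lesssim1$ and $\|h_\kappa\|_\infty\lesssim\kappa^{1/2}$. In particular,
$$
\|\zeta\|_2\lesssim\log M,\qquad\|\zeta_{xx}\|_2\lesssim N^2,\qquad\|\partial_x^j\varphi\|_2\lesssim MK^j\quad(j\le2).\tag{3.8}
$$

Define
$$
D=1+\max_{\kappa\le L\le N}L\int_0^{T'}\!\!\int_0^{1/L}\big(|\varphi_{xx}|^2+|v|^4\big)\,dx\,dt.
$$
Put $\varrho=|w|+|r|^{1/3}$. Then $|R|\lesssim|v|^2\varrho+\varrho^3$. Also $\|\varrho\|_{L^4L^\infty}\lesssim1$, by (3.1) and Lemma 2.2(c). Hölder's inequality and the conditions $\varphi(t,0)=\varphi_x(t,0)=0$ give
$$
\begin{aligned}
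\int_0^{T'}\!\!\int_0^{1/L}h_L\big(L^3x^{-1}|\varphi|+L^3|\varphi_x|+L^2|\varphi_{xx}|\big)&\lesssim L\|h_L\|_2D^{1/2},\\
\int_0^{T'}\!\!\int_0^{1/L}h_L\big(|F(v)|+|R|\big)&\lesssim L^{-1}\|h_L\|_4D^{3/4}.
\end{aligned}\tag{3.9}
$$
Let $\Xi_j=\sum_LL^j\big(L\|h_L\|_2D^{1/2}+L^{-1}\|h_L\|_4D^{3/4}\big)$. Then
$$
\Xi_0\lesssim\kappa D^{1/2}+\kappa^{-1}D^{3/4},\qquad\Xi_1\lesssim\kappa^2D^{1/2}+D^{3/4},\qquad\Xi_4\lesssim N^{7/2}D^{1/2}+N^{5/2}D^{3/4}.\tag{3.10}
$$

### 3.5. Momentum, mass and energy

**Momentum.** Fix $L\in[\kappa,N]$, and set $a(x)=Lx/(1+Lx)$ and $B=2a\partial_x+a'$. Then
$$
\frac d{dt}\operatorname{Im}\int a\bar\varphi\varphi_x=\operatorname{Re}\langle\varphi_{xxxx}+F(v)+R+S,\,B\varphi\rangle.\tag{3.11}
$$
The linear term is coercive:
$$
\operatorname{Re}\langle\varphi_{xxxx},B\varphi\rangle=\int\Big(4a'|\varphi_{xx}|^2-3a'''|\varphi_x|^2+\tfrac12a^{(5)}|\varphi|^2\Big)\ge\tfrac14\int a'|\varphi_{xx}|^2.
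$$
To prove the inequality, put $X=x+1/L$ and extend $\varphi$ by zero to $0<X<1/L$. Then $a'=L^{-1}X^{-2}$, and the middle expression equals
$$
L^{-1}\int\big(4X^{-2}|\varphi''|^2-18X^{-4}|\varphi'|^2+60X^{-6}|\varphi|^2\big)\,dX.
$$
Write $\varphi=X^{5/2}\psi(\log X)$ and take the Fourier transform of $\psi$. The last integral has symbol $4\sigma^4+16\sigma^2+\frac{15}4$. This exceeds one quarter of $(\sigma^2+\frac{25}4)(\sigma^2+\frac94)$, which is the symbol of $\int X^{-2}|\varphi''|^2$.

Since $a(0)=0$, the nonlinear terms in (3.11) equal
$$
\tfrac12\int a'|v|^4+\operatorname{Re}\Big(2\langle R,av_x\rangle-2\langle F(v)+R,a\zeta_x\rangle+\langle R,a'v\rangle-\langle F(v)+R,a'\zeta\rangle\Big).
$$
Integrate in time. The first inner product is $O(KM^2)$ by Lemma 3.2, and the second is $O(\Xi_1)$ by (3.9). By Young's inequality, the last two contribute at most $\frac14\iint a'|v|^4+C$, because $\int a'=1$ and $\varrho,\zeta$ are bounded in $L^4L^\infty$.

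The term containing $S$ is $O(\Xi_1)$, since $|B\varphi|\le2|\varphi_x|+|\varphi|/x$. The momentum itself is $O(KM^2)$ by (3.8). Finally, $a'\ge L/4$ on $(0,1/L)$. Taking the maximum over $L$ gives $D\lesssim KM^2+\Xi_1$, and so, by (3.10),
$$
D\lesssim M^{19/6},\qquad\Xi_0\lesssim M^{2-1/60},\qquad\Xi_4\lesssim M^{20/3-1/120}.\tag{3.12}
$$

**Mass.** Equation (3.7) gives
$$
\tfrac12\tfrac d{dt}\|\varphi\|_2^2=\operatorname{Im}\big(\langle R,v\rangle-\langle F(v)+R,\zeta\rangle+\langle S,\varphi\rangle\big).
$$
By Lemma 3.2, (3.8), (3.9) and (3.12),
$$
\|v(t)\|_2^2\lesssim(\log M)^2+M^{2-1/60}+\Xi_0\lesssim M^{2-1/60}.\tag{3.13}
$$

**Energy.** Let $E=\frac12\|v_{xx}\|_2^2+\frac14\|v\|_4^4$, so that $E(0)\lesssim N^4$. Substituting $v_t=\varphi_t+\zeta_t$ and using (3.2), we find
$$
E'=\operatorname{Re}\big(\langle i\zeta_t,\varphi_t\rangle+\langle v_{xx},\zeta_{txx}\rangle+\langle F(v)+R,\zeta_t\rangle-\langle R,v_t\rangle\big).
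$$
We estimate the four time integrals in order.

1. Integrate by parts in $t$. The resulting integral is $O(\Xi_4)$. The endpoint terms are $\lesssim\sum_LL^2\|\varphi_{xx}\|_2\lesssim N^2M^{10/3}$.
2. Write $v_{xx}=\varphi_{xx}+\zeta_{xx}$. The first part gives $O(\Xi_4)$. The second is an exact derivative and gives $O(N^4)$.
3. This term is $O(\Xi_4)$ by (3.9).
4. We have $|\operatorname{Re}\int\langle R,v_t\rangle\,dt|\le|\int\langle R,v_{xxxx}+F(v)\rangle\,dt|$. Lemma 3.2 bounds the first part by $CM^{20/3-1/60}$. By (3.1) and (3.4), the second is $\lesssim1+\|v\|_{L^6L^6}^5\lesssim M^{55/9}$.

Hence $E(t)\lesssim M^{20/3-1/120}$. Together with (3.13), this strictly improves (3.3) when $M$ is large in terms of $T$ and $\|\phi\|_2$. Therefore the solution exists on $[0,T]$ and $\|u(t)\|_2\le M+C$ there. Theorem 1 follows. ∎

## 4. A clamped standing wave

We construct a solution of (1.2) by matching two families of orbits at a local maximum. The decomposition of orbits into monotone laps follows the viewpoint of [16].

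Put $\Phi(q)=q^2/2-q^4/4$. We consider real solutions of $q''''=q^3-q$ on the zero level of the first integral:
$$
q'q'''-\tfrac12q''^2+\Phi(q)=0.\tag{4.1}
$$
Solutions are analytic and continue as long as $q$ stays bounded. At a critical point $q''^2=2\Phi(q)$. So $|q|\le\sqrt2$ there, and the point is degenerate exactly when $q\in\{0,\pm\sqrt2\}$. The Cauchy data at a nondegenerate positive maximum are determined by
$$
(a,p)=(q,q''')\in(0,\sqrt2)\times\mathbb R.
$$

**Step 1. Laps have bounded length.** Suppose $q'\ne0$ and $|q|\le\sqrt2$ on an interval of length $\ell$. By (4.1), $r=|q'|^{1/2}$ satisfies $r''=-\Phi(q)/(2r^3)\le0$. Let $\rho=\sup r$. On the middle half of the interval, concavity gives $r\ge\rho/4$ and $|r'|\le4\rho/\ell$.

There $q$ moves with speed $\gtrsim\rho^2$. Since $\Phi(q)\gtrsim\operatorname{dist}(q,\{0,\pm\sqrt2\})^2$, we have $\Phi(q)\gtrsim\rho^4\ell^2$ on a subset of measure $\gtrsim\ell$. Integrating $r''$ gives $\rho\ell^3\lesssim\rho/\ell$. Thus $\ell\le\ell_0$, an absolute constant.

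**Step 2. Orbits leaving the boundary.** Let $h_c$ have Cauchy data $(0,0,0,c)$ at $y=0$, where $c>0$. As $c\to0$,
$$
h_c'/c\to\sin(y/\sqrt2)\sinh(y/\sqrt2)
$$
locally, with all derivatives. So for small $c$, the first positive critical point $m(c)$ is a nondegenerate maximum with $p<0$, and $(a,p)\to(0,0)$ as $c\to0$.

Let $(0,c_*)$ be the maximal interval on which $m(c)$ exists and is nondegenerate. For large $c$, $h_c$ increases past $\sqrt2$ and has no positive critical point. Hence $c_*<\infty$.

By Step 1, $m(c)$ is bounded. Let $m_*>0$ be a limit point as $c\uparrow c_*$. Then $h_{c_*}$ is increasing and at most $\sqrt2$ on $[0,m_*]$, and $m_*$ is a critical point. By maximality, the first positive critical point of $h_{c_*}$ is degenerate. Its value is therefore $\sqrt2$, and it must equal $m_*$. With $p_*=h_{c_*}'''(m_*)$,
$$
h_{c_*}'(m_*+y)=\tfrac12p_*y^2+\tfrac{\sqrt2}6y^3+O(y^4).
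$$
Positivity for $y<0$ forces $p_*>0$.

We have obtained a path $\Gamma_1$ from $(0,0)$ to $(\sqrt2,p_*)$. On it, $p<0$ whenever $a>0$ is small, and $p>p_*/2$ whenever $a$ is close to $\sqrt2$.

**Step 3. Decaying orbits.** By the stable manifold theorem, every nonzero solution tending to the origin at $+\infty$ is a translate of a member of a smooth family
$$
q_\theta(y)=e^{-y/\sqrt2}\cos(y/\sqrt2-\theta)+O(e^{-3y/\sqrt2}),\qquad q_{\theta+\pi}=-q_\theta.
$$
These asymptotics may be differentiated. Suppose, for a contradiction, that
$$
\text{no }q_\theta\text{ has a point where }q_\theta=q_\theta'=0.\tag{4.2}
$$

For large $\theta$, $q_\theta$ has a nondegenerate positive maximum at a point $Y(\theta)$ near $\sqrt2(\theta-\pi/4)$. Its data satisfy $a(\theta)\to0$ and $p(\theta)/a(\theta)\to\sqrt2$ as $\theta\to\infty$. Continue this nondegenerate critical point to a maximal interval $(\theta_*,\infty)$. It remains a positive maximum and defines a path $\Gamma_2$.

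Throughout this interval, $Y(\theta)<Y(\theta+\pi)$ and $q_\theta'<0$ between these two points. Indeed, this property holds for large $\theta$ and is open. It is also closed. The two endpoint values have opposite signs, and a newly created interior critical point would be degenerate with $|q_\theta|<\sqrt2$, contradicting (4.2).

*We claim that $\sup a(\theta)=\sqrt2$.* If $\theta_*$ is finite, Step 1 shows that $Y(\theta)$ has a limit point as $\theta\downarrow\theta_*$. By maximality this is a degenerate critical point of $q_{\theta_*}$. By (4.2) its value is $\sqrt2$.

If $\theta_*=-\infty$, the points $Y(\theta+n\pi)$, $n\in\mathbb Z$, are consecutive critical points of the bounded analytic function $q_\theta$. They cannot accumulate, so $\sup_{\mathbb R}|q_\theta|\le\sup a$. It is then enough to find, for each $a_1\in(0,\sqrt2)$, a decaying solution attaining the value $a_1$. Minimize the coercive functional
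$$
\int_0^\infty\Big(\tfrac12q''^2+\tfrac14q^2\big(2-\min(q^2,a_1^2)\big)\Big)dy
$$
over $q\in H^2(\mathbb R_+)$ with $q(0)=a_1$. A minimizer has $|q|<a_1$ for $y>0$: if $|q(y_1)|=a_1$ with $y_1>0$, then one of $\pm q(y_1+\cdot)$ would be a better competitor. So the minimizer solves the original equation and decays. This proves the claim.

*On $\Gamma_2$ we have $p<p_*/2$ when $a$ is close to $\sqrt2$.* Suppose $p\ge p_*/2$, and put $\epsilon=|q_\theta''(Y)|=\sqrt{2\Phi(a)}$. Let $Y+y_1$ be the point where the descending lap reaches the value $1$. On $[Y,Y+y_1]$ we have $q_\theta''''\ge0$, so
$$
0\ge q_\theta'(Y+y)\ge-\epsilon y+p_*y^2/4.
$$
Thus $y_1\le4\epsilon/p_*$ and $a-1\le\epsilon y_1^2/2$. This is impossible for $a$ close to $\sqrt2$.

**Step 4. Matching.** Choose $a_1$ close to $\sqrt2$, and $\theta_1$ with $a(\theta_1)=a_1$. Then choose $a_0>0$ so small that $p<0$ on $\Gamma_1\cap\{a=a_0\}$, and $p(\theta)>0$ whenever $\theta\ge\theta_1$ and $a(\theta)=a_0$.

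Both paths contain subpaths crossing the strip $a_0\le a\le a_1$. That of $\Gamma_2$ starts above that of $\Gamma_1$ and ends below it, so they meet. Hence some $h_c$ is a translate of some $q_\theta$, contradicting (4.2).

So (4.2) is false, and a translate of some $q_\theta$ solves (1.2). ∎

By (4.1), $Q''(0)=0$. Uniqueness for the ODE then gives $Q'''(0)\ne0$.

## 5. Construction of the blow-up solution

### 5.1. An approximate solution

Put $\beta=\nu/(4\nu-1)$. The hypothesis on $\nu$ is equivalent to
$$
\tfrac14<\beta<\tfrac1{2s+3}.\tag{5.1}
$$
In particular $\beta<1/3$. For $\tau\ge\tau_0\gg1$ set
$$
\lambda=\tau^\beta,\qquad t=\int_{\tau_0}^\tau\sigma^{-4\beta}d\sigma,\qquad u(t,x)=\lambda^2e^{i\tau}U(\tau,y),\qquad y=\lambda x.
$$
Then $\tau=\infty$ corresponds to a finite time $T$, and $\lambda=c(T-t)^{-\nu}$. The focusing equation becomes
$$
\mathcal LU+F(U)=0,\qquad\mathcal L=i\partial_\tau-1-\partial_y^4+i\beta\tau^{-1}(2+y\partial_y).\tag{5.2}
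$$
We solve (5.2) without imposing boundary conditions, and then read off $f$ and $g$. All constants below are independent of $\tau_0$.

Let $V\varepsilon=2Q^2\varepsilon+Q^2\bar\varepsilon$. Operators in this section are real-linear. For each Schwartz function $h$ on $[0,\infty)$, the equation
$$
P''''+P-VP=h
$$
has a Schwartz solution. To see this, take $y_1$ large and solve $P=(1+\partial_y^4)^{-1}[\mathbf 1_{y>y_1}(h+VP)]$ by contraction in $L^\infty(\mathbb R)$. The solution decays rapidly. Continue it from $[y_1,\infty)$ to $[0,\infty)$ by the ODE.

Matching powers of $\tau^{-1}$ in (5.2) therefore gives Schwartz functions $Q_1,Q_2,Q_3$ such that
$$
W=Q+\sum_{k=1}^3\tau^{-k}Q_k,\qquad\mathcal E:=\mathcal LW+F(W)=O(\tau^{-4})\tag{5.3}
$$
in every Schwartz seminorm.

### 5.2. A right inverse for the linearized operator

On $[\tau_0,\infty)\times\mathbb R_+$ define Banach spaces $X,Y,Z$ by the norms
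$$
\begin{gathered}
\|\varepsilon\|_X=\sup\tau^3\langle y\rangle^{-4}|\varepsilon|+\sup_\tau\tau^2\|\varepsilon\|_{L^2\cap L^\infty},\\
\|h\|_Y=\sup\tau^3\langle y\rangle^6|h|,\qquad\|h\|_Z=\sup_\tau\tau^4\|h\|_{L^1\cap L^2}.
\end{gathered}
$$
Note that $V:X\to Y$ is bounded.

Let $\mathcal G$ be the backward clamped Duhamel operator $i\int_t^Te^{-i(t-t')A}(\cdot)\,dt'$, written in the new variables. Then $\mathcal L\mathcal Gh=h$, with zero boundary data in the weak sense. By scaling,
$$
\mathcal Gh(\tau,y)=\int_\tau^\infty\!\!\int_0^\infty\mathcal K\,h(\tau',y')\,dy'd\tau',\qquad\mathcal K=ie^{i(\tau'-\tau)}\,r\,k_{-\theta}(y,y'/r),
$$
where $r=(\tau'/\tau)^\beta$ and $\theta=\int_\tau^{\tau'}(\tau/\sigma)^{4\beta}d\sigma$. With $\Delta=\tau'-\tau$ we have $(\tau/\tau')\Delta\le\theta\le\Delta$. Lemma 2.1 gives
$$
|\mathcal K|\lesssim(\tau'/\tau)^2\min\big\{\Delta^{-1/4},\ \Delta^{-5/4}\langle y\rangle^4\langle y'\rangle^4\big\}.\tag{5.4}
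$$
For fixed $\tau,\tau'$, the operator with kernel $\mathcal K$ has norm $r^{3/2}$ on $L^2$. Integrating these bounds shows that $\mathcal G:Y\to X$ and $\mathcal G:Z\to X$ are bounded.

**Lemma 5.1.** *For large $\tau_0$, the operator $\mathcal L+V$ has a bounded right inverse $\mathcal S:Y\to X$ of the form $\mathcal Sh=\mathcal G\tilde h+\psi$. Here $\|\tilde h\|_Y\le2\|h\|_Y$, the function $\psi$ is supported in a fixed interval $0\le y\le y_0$, and*
$$
|\partial_\tau^j\partial_y^l\psi|\le C_j\tau^{-3}\|h\|_Y\qquad(j\ge0,\ l\le4).\tag{5.5}
$$

*Proof.* First choose $y_0$ so that $\|\mathbf 1_{y>y_0}V\mathcal G\|_{Y\to Y}\le1/8$.

Let $m(\sigma)$ be a multiple of $e^{-1/(\sigma(1-\sigma))}$ on $(0,1)$, extended by zero, with integral one. It satisfies $|m^{(j)}|\le C^{j+1}(j!)^2$. Define
$$
\mathcal M_\eta\varepsilon(\tau,y)=\int_0^1m(\sigma)\varepsilon(\tau+\eta\sigma,y)\,d\sigma.
$$
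We claim that for small $\eta$, uniformly in $\tau_0\ge1$,
$$
\|\mathbf 1_{y\le y_0}V(1-\mathcal M_\eta)\mathcal G\|_{Y\to Y}\le1/8.\tag{5.6}
$$
Multiply $\mathcal K$ by $\chi(\Delta)\mathbf 1_{y'\le\Omega}$, where $\chi\in C_c^\infty((0,\infty);[0,1])$ equals one on $[1/\Omega,\Omega]$. By (5.4), the discarded part contributes $O(\Omega^{-1/4})$ to (5.6). On the support of the retained part, $r$ and $\theta$ stay in compact subsets of $(0,\infty)$ and have bounded $\tau$-derivatives. So the retained kernel has a bounded $\tau$-derivative for $y\le y_0$, and it contributes $O_\Omega(\eta)$. Choosing $\Omega$ and then $\eta$ proves (5.6).

Given $h\in Y$, put $H=\mathbf 1_{y\le y_0}V\mathcal M_\eta\mathcal Gh$. Then
$$
|\partial_\tau^jH|\le C^{j+1}(j!)^2\tau^{-3}\|h\|_Y.
$$
We remove this term by solving sideways from $y=y_0$. Set
$$
\mathcal T=i\partial_\tau-1+V,\qquad\mathcal JH(y)=\mathbf 1_{y\le y_0}\int_y^{y_0}\frac{(y'-y)^3}6H(y')\,dy',\qquad\mathcal Ch=\sum_{n\ge0}(\mathcal J\mathcal T)^n\mathcal JH.
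$$
The $j$th $\tau$-derivative of the $n$th term is at most
$$
C^{n+j+1}\frac{((n+j)!)^2}{(4n+4)!}\,\tau^{-3}\|h\|_Y.
$$
So the series converges with all its $\tau$-derivatives, and $\mathcal Ch=\mathcal J(\mathcal T\mathcal Ch+H)$. Consequently $\mathcal Ch$ satisfies (5.5), and $(\mathcal T-\partial_y^4)\mathcal Ch=-H$. It follows that
$$
(\mathcal L+V)(\mathcal G+\mathcal C)=I+\mathcal B,
$$
where
$$
\mathcal B=\mathbf 1_{y>y_0}V\mathcal G+\mathbf 1_{y\le y_0}V(1-\mathcal M_\eta)\mathcal G+i\beta\tau^{-1}(2+y\partial_y)\mathcal C.
$$
For large $\tau_0$ we have $\|\mathcal B\|_{Y\to Y}\le\frac14+C\tau_0^{-1}\le\frac12$. Take $\mathcal S=(\mathcal G+\mathcal C)(I+\mathcal B)^{-1}$. ∎

### 5.3. The nonlinear correction

Put $\mathcal N(\varepsilon)=F(W+\varepsilon)-F(W)-V\varepsilon-F(\varepsilon)$. Its linear terms have Schwartz coefficients of size $O(\tau^{-1})$, and its quadratic terms have bounded Schwartz coefficients. On the unit ball of $X$ we therefore have
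$$
\|\mathcal E\|_Y+\|\mathcal N(\varepsilon)\|_Y+\|F(\varepsilon)\|_Z\lesssim\tau_0^{-1},
$$
and the Lipschitz constants of $\mathcal N$ and $F$ obey the same bound. For large $\tau_0$, the contraction principle gives a solution in this ball of
$$
\varepsilon=-\mathcal S\big(\mathcal E+\mathcal N(\varepsilon)\big)-(I-\mathcal SV)\mathcal GF(\varepsilon).
$$
Since $(\mathcal L+V)(I-\mathcal SV)\mathcal G=I$, the function $U=W+\varepsilon$ solves (5.2). Moreover
$$
U=W+\psi+\mathcal Gh,\qquad h\in Y+Z,
$$
where $\psi$ is supported in $y\le y_0$ and $|\partial_\tau^j\partial_y^l\psi|\lesssim_j\tau^{-3}$ for $l\le4$.

We have $\|U-Q\|_{L^2\cap L^\infty}\lesssim\tau^{-1}$. In the original variables this error is $O(\lambda^2/\tau)$, which tends to zero. This proves the asymptotic formula in Theorem 2.

Next we check the regularity of $u$. In the original variables, $\mathcal Gh$ is a Duhamel integral with source $\lambda^6e^{i\tau}h(\tau,\lambda x)$. This source is bounded in $L^1_x\cap L^2_x$, uniformly in time. So the integral is continuous in $L^2$. By the dual of the first estimate in Lemma 2.2(b), its $P_L$ component has $L^2$ norm $O(L^{-1/2})$. Hence $u\in C([0,T);H^s)$. It is also bounded on compact time intervals, so it lies in $L^4_{\rm loc}L^4$.

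### 5.4. The boundary data

The Duhamel integral has zero boundary data. Thus $u$ solves (1.1) with
$$
f=\lambda^2e^{i\tau}(W+\psi)(\tau,0),\qquad g=\lambda^3e^{i\tau}\partial_y(W+\psi)(\tau,0).
$$
These functions are smooth on $[0,T)$. Because $Q(0)=Q'(0)=0$,
$$
|f|+\lambda^{-4}|f_t|\lesssim\lambda^2/\tau,\qquad|g|+\lambda^{-4}|g_t|\lesssim\lambda^3/\tau.
$$
Since $\beta<1/3$, both $f$ and $g$ tend to zero as $t\uparrow T$. Extend them by zero.

Use a smooth dyadic partition of unity in $\tau$ to write $f=\sum f_n$ and $g=\sum g_n$. The region $\tau\sim2^n$ has $t$-length $\lesssim\tau\lambda^{-4}$. Interpolation between $L^2$ and $H^1$ gives, for $0\le\sigma\le1$,
$$
\|f_n\|_{H^\sigma}\lesssim\lambda^{4\sigma}\tau^{-1/2},\qquad\|g_n\|_{H^\sigma}\lesssim\lambda^{4\sigma+1}\tau^{-1/2}\qquad(\tau=2^n).
$$
Consequently
$$
\|f\|_{H^{(2s+3)/8}(0,\infty)}+\|g\|_{H^{(2s+1)/8}(0,\infty)}\lesssim\sum_{2^n\gtrsim\tau_0}2^{n(\beta(2s+3)-1)/2}.
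$$
By (5.1) the series converges, and its sum tends to zero as $\tau_0\to\infty$.

Finally, replace $u$ by $\rho^2u(\rho^4t,\rho x)$ with $0<\rho\le1$. This does not increase the Sobolev–Slobodeckij norms of $f$ and $g$, and it multiplies $\|u_0\|_{H^s}$ by at most $\rho^{3/2}$. It preserves all the other conclusions, with new values of $T$ and $c$. Taking $\tau_0$ large and then $\rho$ small makes the data arbitrarily small. This completes the proof of Theorem 2. ∎
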